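\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Populations that adapt their dispersal mode in heterogeneous environments: the evolutionarily stable distribution exists, is unique and is globally attracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ecologically identical populations whose members choose among several movement modes, each with its own diffusion rate, drift and cost. The environment is either constant in time or periodic; in the periodic case the modes share one diffusion rate. A limited repertoire of this kind usually cannot produce an ideal free distribution. We prove that, whenever persistence is possible, there is nevertheless a strategy that cannot be invaded, and that all such strategies produce the same distribution. Each of them wins globally. Against any number of competitors, and from arbitrary initial data, the total density converges to that distribution, and the competitors die out unless they can reproduce it exactly. For two diffusion rates the winning strategy is an explicit form of area-restricted search. We deduce that in every static heterogeneous habitat with nonnegative mean growth rate, suitable finite switching rates exclude any number of simple diffusers with intermediate rates, and even diffusers slightly slower than the slow mode. This answers a question of Cantrell, Cosner and Yu.
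\end{abstract}

\section{Introduction}

Which way of moving does selection favor in a heterogeneous habitat? For reaction-diffusion models two answers are classical. If populations can only choose a constant diffusion rate, the slower of two competitors prevails \cite{Hastings,Dockery}. If they can adjust their movement to their location freely and at no cost, selection favors strategies that equalize fitness, that is, that produce an ideal free distribution \cite{CCL10,ALM}. The same holds in patch models \cite{CCL12} and, when such a distribution is feasible, in time-periodic environments \cite{CCLam}.

Most organisms lie between these extremes. They respond to their location, but their speed is bounded and movement is costly, so an ideal free distribution is usually out of reach. Much less is known in this situation. Evolutionarily stable strategies have been found within one-parameter families, mostly by perturbation arguments, and in such families evolutionary branching can occur instead; see \cite{LamLou} and the survey \cite{LLL}. Global results usually rest on the monotonicity of two-species competition. Few are available for three or more competitors; see \cite{Gejji,CL,HZ}.

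Cantrell, Cosner and Yu \cite{CCY} considered a basic limited repertoire, in which individuals switch between diffusion rates $d_1<d_2$ at rates $\alpha$ and $\beta$. For constant $\alpha,\beta$ with a large enough sum, they showed that the switching population loses to a simple diffuser of rate $d_3\le d_1$, and wins if $d_3\ge(\beta d_1+\alpha d_2)/(\alpha+\beta)$. They asked whether and when it pays to switch adaptively, slowing down in good habitat and speeding up in poor habitat. Numerical results for a related model appear in \cite{Fagan}.

We answer this question by solving the evolutionary game for a general repertoire. A strategy prescribes the mixture of modes to be used at each place and season. We show that an uninvadable strategy always exists, that its equilibrium density is unique, and that resistance to rare invaders already implies global dominance over any number of competitors. No smallness assumption is made, and there is no restriction on the dimension or on the shape of the resource profile. To our knowledge, results of this generality were available only where an ideal free distribution can be attained. For the model of \cite{CCY} with finite switching rates, the conclusion is that adaptive switching always pays.

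The equilibrium is described by a logistic equation coupled to a Bellman equation for the reproductive value $\psi$. The principle that stable behavior maximizes reproductive value is familiar in behavioral ecology \cite{MHC,Rousset}; see \cite{LJ} for a recent patch model with dispersal costs. The coupled system resembles a mean field game \cite{LL}, and games with conserved population size were related to the ideal free distribution in \cite{CCLM}. Our main observation is that the Bellman equation makes the one function $\psi$ a supersolution for all competitors at once. It can therefore serve as a weight in the Lyapunov functional used for ideal free strategies \cite{CCL12,Gejji}, where $\psi$ is constant. The resident is handled by a relative entropy identity of the kind developed in \cite{MMP}.

For two diffusion rates our system reduces to a scalar equation. That equation, and the condition under which it yields an ideal free distribution, also arise for starvation driven diffusion \cite{ChoKim,KKL1,KKL2}. There a density-dependent motility is postulated and compared with constant diffusion; see also \cite{PSL}. Here the equation is derived from the game.

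Section 2 sets up the model. In Section 3 we construct an uninvadable strategy, and in Section 4 we prove uniqueness and global dominance. Section 5 identifies the winner for two diffusion rates. Section 6 treats finite switching rates, and the last section discusses the results and their limits.

\section{Movement modes, strategies and principal eigenvalues}

Let $\Omega\subset\R^N$ be a bounded domain with smooth boundary and outward normal $n$. Put $Q=\Omega\times(\R/\mathbb Z)$, so that functions on $Q$ are $1$-periodic in $t$. Integrals without a domain are over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

There are $k$ movement modes. Mode $i$ has a constant diffusion rate $d_i>0$, a drift $b_i\in C(\bar Q;\R^N)$ and a mortality cost $c_i\in C(\bar Q)$. At total density $Z$ the per capita growth rate is $f(Z)=f(x,t,Z)$. We assume that $f$ is continuous on $\bar Q\times[0,\infty)$ and that, for some $\kappa>0$,
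\begin{equation}\label{f}
\kappa\le\frac{f(Z)-f(Z')}{Z'-Z}\le\frac1\kappa\qquad(Z\ne Z').
\end{equation}
The main example is $f=m-Z$. Throughout the paper we assume the following.

\medskip
\noindent(H1) Either $b_i,c_i,f$ are independent of $t$ (the static case), or $d_1=\dots=d_k$ (the seasonal case).
\medskip

\noindent In the static case all functions on $Q$ are understood to be independent of $t$.

A \emph{switching population} with per capita growth rate $g$ is described by
\begin{equation}\label{sw}
\partial_tu_i=\nabla\cdot(d_i\nabla u_i-b_iu_i)+\sum_{j\ne i}(\alpha_{ji}u_j-\alpha_{ij}u_i)+(g-c_i)u_i,\quad 1\le i\le k,
\end{equation}
with no-flux boundary conditions and positive rates $\alpha_{ij}\in C(\bar Q)$. Its density is $\sum_iu_i$.

Let $\Sigma=\{a\in[0,1]^k:\sum a_i=1\}$. For $a\in\Sigma$ put
\[
(D_a,b_a,c_a)=\sum_ia_i(d_i,b_i,c_i),\qquad L_a=D_a\Delta+b_a\cdot\nabla-c_a .
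\]
Fix a nonempty closed convex set $A\subset\Sigma$ of admissible mixtures. The basic choice is $A=\Sigma$; another appears in Remark \ref{cost}. A \emph{strategy} is a measurable map $p:Q\to A$. A population using $p$ keeps the fraction $p_i(x,t)$ of its members in mode $i$, so that
\begin{equation}\label{st}
\begin{aligned}
&u_t=\nabla\cdot\big(\nabla(D_pu)-b_pu\big)+(g-c_p)u&&\text{in }\Omega,\\
&\big(\nabla(D_pu)-b_pu\big)\cdot n=0&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
Formally, this is the limit of \eqref{sw} with $\alpha_{ij}=Kp_j$ as $K\to\infty$. We return to finite $K$ in Section 6.

Equation \eqref{st} is understood in the weak sense for $y=D_pu$, which satisfies
\[
\rho y_t=\nabla\cdot(\nabla y-By)+Vy,\qquad(\rho,B,V)=\frac{(1,\ b_p,\ g-c_p)}{D_p}.
\]
By (H1), $\rho$ does not depend on $t$. It only replaces $dx$ by an equivalent measure, and the De Giorgi--Nash--Moser theory applies (see \cite[Chapter VI]{Lieberman} and, for the factor $\rho$, \cite{PE}). We use the following standard consequences. They also hold for \eqref{sw}, with $y=(u_1,\dots,u_k)$. Here $g$ is bounded, and initial data are always bounded and nonnegative.
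\begin{enumerate}
\item[(R1)] There is a unique solution, with $y\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$. For nonzero data, $y$ is continuous and positive on $\bar\Omega\times(0,\infty)$.
\item[(R2)] The supremum norm and a H\"older norm of $y$ on $\bar\Omega\times[t+1,t+2]$ are at most $C\int|y(\cdot,t)|$, with $C$ independent of $t$ and $p$. For the supremum norm, $C$ depends on $g$ only through an upper bound. For the H\"older norm, it depends on $\|g\|_\infty$.
\end{enumerate}
If $g\in L^\infty(Q)$, the period map is thus compact and strongly positive. By the Krein--Rutman theorem \cite{Hess}, there is a unique $\lambda$ for which the equation has a solution $e^{\lambda t}\varphi$ with $\varphi$ positive on $Q$. We call $\lambda$ the \emph{growth exponent}, and write $\lambda(p,g)$ in the case of \eqref{st}. The eigenvalue $e^\lambda$ is simple and strictly dominant, and it has a strictly positive dual eigenvector. This gives:
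\begin{enumerate}
\item[(R3)] A nonnegative solution that is bounded for $t\in\R$ is zero if $\lambda\neq0$, and is a multiple of $\varphi$ if $\lambda=0$.
\end{enumerate}

A \emph{community} is a finite collection of populations of type \eqref{st}, and also of type \eqref{sw} if $A=\Sigma$. They are coupled through $g=f(Z)$, where $Z$ is the sum of their densities. Since $\frac d{dt}\int Z\le C\int Z-\kappa\int Z^2$, (R2) shows that solutions are global and bounded. An \emph{equilibrium} is a bounded nonnegative solution on $Q$.

Consider a population with density $z$ and mode fractions $a(x,t)$, that is, $a=p$ or $a_i=u_i/z$. For $\chi\in W^{2,1}_2(Q)$ with $\partial_n\chi=0$,
\begin{equation}\label{test}
\frac d{dt}\int\chi z=\int z\,(\chi_t+L_a\chi+g\chi).
\end{equation}
In particular, if a positive $\chi$ satisfies $\chi_t+L_a\chi+g\chi\le0$ for all $a\in A$, then every population has growth exponent at most zero.

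We call a strategy $p$ \emph{uninvadable} if, living alone, it has a positive equilibrium $u$ such that $\lambda(p',f(u))\le0$ for every strategy $p'$. Our second standing assumption is that some strategy is viable.

\medskip
\noindent(H2) $\lambda(p,f(0))>0$ for some strategy $p$.
\medskip

Let $\mathcal C_R$ be the set of measurable triples $(\rho,B,V)$ on $Q$ with $\min d_i\le1/\rho\le\max d_i$ and $|B|,|V|\le R$. It is compact and metrizable in the weak$^*$ topology.

\begin{lemma}\label{eig}
For each triple in $\mathcal C_R$ there is a unique $\mu\in\R$ for which
\begin{equation}\label{EP}
\begin{aligned}
\rho\psi_t+\Delta\psi+B\cdot\nabla\psi+V\psi&=\mu\psi,&\partial_n\psi&=0,\\
-\rho y_t+\nabla\cdot(\nabla y-By)+Vy&=\mu y,\qquad&(\nabla y-By)\cdot n&=0
\end{aligned}
\end{equation}
have nonnegative solutions on $Q$ with $\max\psi=\max y=1$. These solutions are unique and positive on $\bar Q$, and $\psi\in W^{2,1}_r(Q)$ for all $r<\infty$. If the triples converge weak$^*$, then $\mu$ converges and $y,\psi,\nabla\psi$ converge uniformly to the corresponding objects for the limit triple.
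\end{lemma}

\begin{proof}
By (H1), either the time derivatives are absent or $\rho$ is a fixed constant. Existence, positivity and simplicity follow from the Krein--Rutman theorem. Testing one equation with the solution of the other shows that the two eigenvalues agree, and integrating the second gives $|\mu|\le R$.

Standard estimates now bound $\psi$ in $W^{2,1}_r$, and bound $y$ in $L^2(0,1;H^1)$ and in a H\"older space, uniformly on $\mathcal C_R$. So along a subsequence $\mu$ converges and $y,\psi,\nabla\psi$ converge uniformly. This suffices to pass to the limit in \eqref{EP}, and uniqueness identifies the limit.
\end{proof}

Note that $\lambda=\lambda(p,g)$ exactly when $\mu=0$ for the triple $(1,b_p,g-\lambda-c_p)/D_p$. In that case $\varphi=y/D_p$ and $\psi_t+L_p\psi+g\psi=\lambda\psi$.

\section{Existence of an uninvadable strategy}

Strategies are compact only in a weak topology, and the competition term is not weakly continuous when the diffusion rates differ. We get around this by first solving the game at each point, where it reduces to a concave maximization problem.

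\begin{theorem}\label{exist}
There exist a strategy $p^*$, a positive equilibrium $u^*$ of $p^*$, and a function $\psi\in\bigcap_{r<\infty}W^{2,1}_r(Q)$, positive on $\bar Q$ and with $\partial_n\psi=0$, such that a.e.\ in $Q$
\begin{equation}\label{bell}
\psi_t+L_a\psi+f(u^*)\psi\le0\quad\text{for all }a\in A,\text{ with equality for }a=p^*(x,t).
\end{equation}
In particular, $p^*$ is uninvadable.
\end{theorem}

\begin{proof}
The set $A'=\{a/D_a:a\in A\}$ is the intersection of the cone over $A$ with the hyperplane $\sum q_id_i=1$, so it is compact and convex. Define the linear functions
\[
\rho(q)=\sum q_i,\qquad B(q)=\sum q_ib_i,\qquad \Gamma(q)=\sum q_ic_i .
\]
At $q=a/D_a$ they equal $1/D_a$, $b_a/D_a$ and $c_a/D_a$. For $(x,t)\in\bar Q$, $Y\ge0$ and $\xi\in\R^N$, let
\[
J(q;x,t,Y,\xi)=\int_0^{\rho(q)}f(x,t,\sigma Y)\,d\sigma+B(q)\cdot\xi-\Gamma(q),\qquad q\in A'.
\]
By \eqref{f}, $J$ is concave in $q$. If $Y>0$, the integral is strictly concave in $\rho(q)$, so all maximizers have the same value of $\rho(q)$.

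\smallskip
\emph{Step 1: a regularized fixed point.} Fix $M>0$ and $\epsilon>0$. The function $J-\epsilon|q|^2$ has a unique maximizer on $A'$, which depends continuously on $(x,t,Y,\xi)$. Let
\[
X=[0,M]\times\{y\in C(\bar Q):0\le y\le1\}\times C(\bar Q;\R^N).
\]
Given $(s,y,\xi)\in X$, let $q(x,t)$ be this maximizer at $(x,t,sy(x,t),\xi(x,t))$, and set
\begin{equation}\label{V}
V=\rho(q)f\big(\rho(q)sy\big)-\Gamma(q).
\end{equation}
The triple $(\rho(q),B(q),V)$ lies in $\mathcal C_R$ for some $R=R(M)$. Let $\mu,\hat y,\psi$ be its eigenvalue and eigenfunctions from Lemma \ref{eig}. By that lemma, the map
\[
(s,y,\xi)\longmapsto\big(\min\{M,(s+\mu)_+\},\ \hat y,\ \nabla\psi/\psi\big)
\]
is continuous from $X$ into a compact subset of $X$. Schauder's theorem gives a fixed point, at which
\begin{equation}\label{sign}
\mu>0\ \Rightarrow\ s=M,\qquad\mu<0\ \Rightarrow\ s=0 .
\end{equation}

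\emph{Step 2: the limit $\epsilon\to0$.} Mark the objects at the fixed point with the index $\epsilon$. Along a sequence, $s_\epsilon\to s$, and $q_\epsilon\to q$ and $V_\epsilon\to V$ weak$^*$, with $q\in A'$ a.e. By Lemma \ref{eig}, the eigenvalues and eigenfunctions converge to those of $(\rho(q),B(q),V)$, which we call $\mu,y,\psi$. Also $\xi_\epsilon\to\xi=\nabla\psi/\psi$ uniformly, and \eqref{sign} still holds.

Write $J_0=J(\cdot\,;x,t,sy,\xi)$. Then $J_0(q_\epsilon)\to\max_{A'}J_0$ uniformly on $Q$. The concave functional $q\mapsto\int_QJ_0(q)$ is weakly upper semicontinuous, so $q(x,t)$ maximizes $J_0$ a.e.

If $s>0$, then $sy>0$. Every cluster point of $q_\epsilon(x,t)$ maximizes $J_0$, and therefore $\rho(q_\epsilon)\to\rho(q)$ a.e. If $s=0$, then $f(\rho(q_\epsilon)s_\epsilon y_\epsilon)\to f(0)$ uniformly. In both cases \eqref{V} passes to the limit.

\smallskip
\emph{Step 3: optimality.} Put $p=q/\rho(q)$ and $u=\rho(q)sy$. Then $p$ is a strategy and $D_pu=sy$. The first order condition at the maximizer says that $q$ maximizes the linear function
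\[
q'\mapsto\rho(q')f(u)+B(q')\cdot\xi-\Gamma(q')
\]
on $A'$. By (H1), $\rho(q')\psi_t$ does not depend on $q'\in A'$. Taking $q'=a/D_a$ and using the first equation of \eqref{EP}, we get
\begin{equation}\label{bellmu}
\psi_t+L_a\psi+f(u)\psi\le\mu D_a\psi\quad(a\in A),\text{ with equality for }a=p(x,t).
\end{equation}

\emph{Step 4: $s>0$ and $\mu=0$.} If $s=0$, then $u=0$ and $\mu\le0$, so \eqref{bellmu} and \eqref{test} contradict (H2). Hence $s>0$ and $\mu\ge0$.

By the second equation of \eqref{EP}, $u$ solves \eqref{st} on $Q$ with $g=f(u)-\mu D_p\le f(0)-\kappa u$. Integration gives $\kappa\int_Qu^2\le C\int_Qu$, which bounds $\int_Qu$ independently of $M$. By (R2), $s=\max D_pu\le M_0$ with $M_0$ independent of $M$. Choose $M>M_0$. Then \eqref{sign} forces $\mu=0$, and we take $p^*=p$ and $u^*=u$.
\end{proof}

\begin{remark}
Assumption (H2) is necessary for any population to survive. If $s>0$, Step 4 yields a positive equilibrium, and then $\lambda(p,f(0))>\lambda(p,f(u))=0$. So if (H2) fails, we must have $s=0$. Then \eqref{bellmu} gives $\frac d{dt}\int\psi Z\le-\kappa\int\psi Z^2$, and every community dies out.
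\end{remark}

\section{Competition with arbitrarily many populations}

Fix $p^*,u^*,\psi$ as in Theorem \ref{exist}, and put $h=f(u^*)$. By \eqref{test}, $\int\psi u^*$ is constant in $t$, and we scale $\psi$ so that it equals $1$. For every community, \eqref{test}, \eqref{bell} and \eqref{f} give
\begin{equation}\label{mass}
\frac d{dt}\int\psi Z\le\int\psi Z\,(f(Z)-h)\le\int\psi u^*(f(Z)-h)-\kappa\int\psi(Z-u^*)^2 .
\end{equation}
The first term on the right will be cancelled by a relative entropy. We state the identity in a form that also serves in Section 6. Brackets denote the duality between $H^1(\Omega)'$ and $H^1(\Omega)$.

\begin{lemma}\label{entropy}
Let $u$ be a positive solution of \eqref{st} with locally bounded $g$. Let $\chi\in\bigcap_{r<\infty} W^{2,1}_r(Q)$ with $\partial_n\chi=0$. Let $\varphi$ be such that $D_p\varphi$ is positive and continuous on $\bar Q$, $D_p\varphi\in L^2(0,1;H^1)$ and $\varphi_t\in L^2(0,1;(H^1)')$. Put $G=\ln(u/\varphi)$ and $F=\nabla(D_p\varphi)-b_p\varphi$, and define
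\[
\Lambda(H)=\langle(\chi\varphi)_t,H\rangle+\int(\chi F-D_p\varphi\nabla\chi)\cdot\nabla H,\qquad H\in H^1(\Omega).
\]
Then
\begin{equation}\label{ent}
\frac d{dt}\int\chi\varphi\,(G+1)=\int D_p\chi\varphi|\nabla G|^2+\Lambda(G)+\int\varphi(\chi_t+L_p\chi+g\chi).
\end{equation}
If $\varphi$ solves \eqref{st} with some $g_0$ in place of $g$, and $\chi_t+L_p\chi+g_0\chi=0$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Since $D_p$ is independent of $t$, mollification in time justifies the chain rule
\[
\frac d{dt}\int\chi\varphi\,(G+1)=\langle(\chi\varphi)_t,G\rangle+\langle u_t,\chi e^{-G}\rangle+\int\varphi\chi_t .
\]
We have $\nabla(D_pu)-b_pu=e^G(F+D_p\varphi\nabla G)$. Hence
\[
\langle u_t,\chi e^{-G}\rangle=-\int(F+D_p\varphi\nabla G)\cdot(\nabla\chi-\chi\nabla G)+\int(g-c_p)\chi\varphi .
\]
Expanding, and using $-\int F\cdot\nabla\chi=\int\varphi(D_p\Delta\chi+b_p\cdot\nabla\chi)$, gives \eqref{ent}. Under the additional hypotheses,
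\begin{align*}
\langle\varphi_t,\chi H\rangle&=-\int F\cdot(H\nabla\chi+\chi\nabla H)+\int(g_0-c_p)\chi\varphi H,\\
\int\chi_t\varphi H&=\int(HF+D_p\varphi\nabla H)\cdot\nabla\chi-\int(g_0-c_p)\chi\varphi H .
\end{align*}
Adding these shows that $\Lambda(H)=0$.
\end{proof}

For a positive population $u$ using $p^*$, the choice $\chi=\psi$, $\varphi=u^*$ gives
\begin{equation}\label{E}
\frac d{dt}\int\psi u^*\ln\frac u{u^*}=\int D_{p^*}\psi u^*\Big|\nabla\ln\frac u{u^*}\Big|^2+\int\psi u^*(g-h).
\end{equation}

\begin{theorem}\label{unique}
\begin{enumerate}
\item[(i)] If $Z$ is the total density of an equilibrium of any community, then
\[
\lambda(p^*,f(Z))\ge\int_Q\psi u^*(f(Z)-h)\ge\kappa\int_Q\psi(Z-u^*)^2 .
\]
Thus $p^*$ invades every equilibrium with $Z\ne u^*$.
\item[(ii)] A strategy is uninvadable if and only if it has $u^*$ as an equilibrium. Every such strategy satisfies \eqref{bell} in place of $p^*$.
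\end{enumerate}
\end{theorem}

\begin{proof}
For (i), integrate \eqref{E} over a period, with $g=f(Z)$ and $u=e^{\lambda t}\varphi$. Then integrate \eqref{mass} over a period.

By (i), the equilibrium of an uninvadable strategy is $u^*$. Conversely, if $u^*$ is an equilibrium of $p$, then $p$ is uninvadable by \eqref{bell}. Moreover, \eqref{test} gives $\int_Qu^*(\psi_t+L_p\psi+h\psi)=0$. The integrand is nonpositive, so it vanishes.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{global}
Assume (H1) and (H2). Consider a community consisting of a population $u$ that uses an uninvadable strategy and any finite number of competitors. Let $u(\cdot,0)\not\equiv0$.
\begin{enumerate}
\item[(i)] There is a constant $\theta\in(0,1]$ such that
\[
\|Z(\cdot,t)-u^*(\cdot,t)\|_\infty+\|u(\cdot,t)-\theta u^*(\cdot,t)\|_\infty\to0\qquad\text{as }t\to\infty .
\]
\item[(ii)] Suppose that the competitors by themselves have no equilibrium with total density $u^*$. Then $\theta=1$, all competitors tend to zero uniformly, and $(u^*,0,\dots,0)$ is globally asymptotically stable among data with $u(\cdot,0)\not\equiv0$.
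\end{enumerate}
In particular, an uninvadable strategy excludes any single strategy that is not itself uninvadable.
\end{theorem}

\begin{proof}
By Theorem \ref{unique}(ii), we may take the strategy of $u$ to be $p^*$. Put $r=u/u^*$ and
\[
\mathcal V(t)=\int\psi\,(Z-u^*\ln r)=\int\psi(Z-u)+\int\psi u^*(r-\ln r)\ge1 .
\]
Subtracting \eqref{E} from \eqref{mass} yields
\begin{equation}\label{lyap}
\mathcal V'\le-\kappa\int\psi(Z-u^*)^2-\int D_{p^*}\psi u^*|\nabla\ln r|^2 .
\end{equation}
So $\mathcal V$ decreases to a limit, which we write as $1-\ln\theta$ with $\theta\in(0,1]$. Since $r$ is bounded, we also obtain
\begin{equation}\label{finite}
\int_1^\infty\big(\|Z-u^*\|^2+\|\nabla r\|^2\big)\,dt<\infty .
\end{equation}

Take any sequence of integers $t_j\to\infty$. By (R2), along a subsequence the translates of all populations by $t_j$ converge in $L^\infty(\Omega)$, locally uniformly in $t\in\R$. By \eqref{finite}, the limit of $Z$ is $u^*$, and the limit of $r$ is a function $r_\infty(t)$ of time alone. In particular $\|Z-u^*\|_\infty\to0$, so
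\[
\int\psi u^*\ln r=\int\psi Z-\mathcal V\to\ln\theta .
\]
This forces $r_\infty\equiv\theta$ and proves (i).

The limit of each competitor is a bounded nonnegative solution, for $t\in\R$, of its linear equation with $g=h$. By (R3) it is a function on $Q$. These limits have total density $(1-\theta)u^*$. If $\theta<1$, dividing them by $1-\theta$ gives an equilibrium of the competitors with total density $u^*$. Hence $\theta=1$ under the hypothesis of (ii).

Finally, if the data are close to $(u^*,0,\dots,0)$ in $L^\infty$, the solution stays close for $t\le1$. Then $\mathcal V-1$ is small for all $t\ge1$, so the solution stays close in $L^1$. By the H\"older estimate in (R2), it stays close in $L^\infty$.
\end{proof}

\begin{remark}
The hypothesis in (ii) is necessary. If the competitors have an equilibrium $\mathbf z$ with total density $u^*$, then $(\theta u^*,(1-\theta)\mathbf z)$ is an equilibrium for every $\theta\in[0,1]$.

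Inequality \eqref{lyap} uses only that the competitors are bounded and satisfy \eqref{test} with some measurable $a(x,t)\in A$. So \eqref{finite} remains true for bounded solutions even if the competitors choose their modes according to the current densities or the past.
\end{remark}

\begin{remark}\label{cost}
The results apply to directed movement with a quadratic cost. Let $f=m(x)-Z$ with $m$ non-constant and $\int m\ge0$, and let $d_i=d$ for all $i$. Take for $(b_i,c_i)$ the vertices of a cube containing
\[
S=\{(b,c):|b|^2/(2\gamma)\le c\le R\},
\]
and put $A=\{a:(b_a,c_a)\in S\}$. Let $\sigma=1+\gamma/(2d)$, and let $y$ be the positive Neumann solution of
\[
(d/\sigma)\Delta y+y(m-y^{2-1/\sigma})=0 .
\]
Substitution shows that, for large $R$, the conclusions of Theorem \ref{exist} hold with
\[
\psi=y^{1/\sigma},\quad u^*=y^{2-1/\sigma},\quad b=\gamma\nabla\ln\psi=\frac{\gamma}{d+\gamma}\,d\,\nabla\ln u^*,\quad c=\frac{|b|^2}{2\gamma}.
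\]
The global winner therefore uses drift to cancel exactly the fraction $\gamma/(d+\gamma)$ of its diffusive flux.
\end{remark}

\section{System with two diffusion rates}

We turn to the setting of \cite{CCY}:
\begin{equation}\label{two}
\begin{gathered}
k=2,\quad d_1<d_2,\quad b_i=0,\quad c_i=0,\quad A=\Sigma,\quad f=m(x)-Z,\\
m\text{ is H\"older continuous on $\bar\Omega$ and non-constant},\quad\textstyle\int m\ge0 .
\end{gathered}
\end{equation}
A strategy is now a measurable function $D:\Omega\to[d_1,d_2]$, and its dispersal term is $\Delta(Du)$. For any constant $d>0$, let $\lambda(d,g)$ be the principal Neumann eigenvalue of $d\Delta+g$. It is classical that $\lambda(d,m)>0$ under \eqref{two}, so (H2) holds. The outcome depends on whether
\begin{equation}\label{IF}
d_1\max m\le d_2\min m .
\end{equation}

\begin{theorem}\label{ARS}
Assume \eqref{two}.
\begin{enumerate}
\item[(i)] If \eqref{IF} holds, then $u^*=m$. The uninvadable strategies are $D=\gamma/m$, where $d_1\max m\le\gamma\le d_2\min m$.
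\item[(ii)] If \eqref{IF} fails, the problem
\begin{equation}\label{scalar}
\Delta y+y\Big[\frac1{d_1}\Big(m-\frac y{d_1}\Big)_+-\frac1{d_2}\Big(\frac y{d_2}-m\Big)_+\Big]=0,\qquad\partial_ny=0,
\end{equation}
has a unique positive solution. The only uninvadable strategy is
\begin{equation}\label{D}
D^*=\begin{cases}d_1&\text{where }m\ge y/d_1,\\ y/m&\text{where }y/d_2<m<y/d_1,\\ d_2&\text{where }m\le y/d_2.\end{cases}
\end{equation}
Moreover, $u^*=y/D^*$ and $m-u^*$ changes sign. A population using $D^*$ excludes any single other strategy. It also excludes any finite collection of switching populations and simple diffusers with rates in $[d_1,d_2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be uninvadable, and put $y=Du^*$ and $h=m-u^*$. Both $y$ and $\psi$ are positive Neumann solutions of $\Delta\chi+(h/D)\chi=0$, so they are proportional. Thus \eqref{bell} says that $h(1-d/D)\le0$ for all $d\in[d_1,d_2]$. Equivalently,
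\begin{equation}\label{bang}
D=d_1\text{ on }\{h>0\},\qquad D=d_2\text{ on }\{h<0\}.
\end{equation}
Since $D=y/m$ on $\{h=0\}$, we obtain \eqref{D} and \eqref{scalar}. Conversely, any positive solution of \eqref{scalar} defines through \eqref{D} a strategy with equilibrium $y/D^*$. This strategy satisfies \eqref{bell} with $\psi=y$, so it is uninvadable.

If \eqref{IF} holds, then $m>0$ and the constant $d_1\max m$ solves \eqref{scalar}. Hence $u^*=m$. A strategy has the equilibrium $m$ exactly when $Dm$ is constant, which proves (i).

If \eqref{IF} fails, no strategy has the equilibrium $m$, so $h\not\equiv0$. Since $\int hu^*=0$, $h$ changes sign. By the uniqueness of $u^*$, any two positive solutions of \eqref{scalar} solve the same linear problem $\Delta y+(h_+/d_1-h_-/d_2)y=0$. They are therefore proportional. Both equal $d_1u^*$ on $\{h>0\}$, so they coincide.

At an equilibrium with total density $u^*$, \eqref{test} and \eqref{bell} show that the local mean diffusion rate $D_a$ of each nonzero population satisfies \eqref{bang}. This is impossible for a simple diffuser. It is also impossible for a switching population, both of whose components are positive. Theorem \ref{global} completes the proof.
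\end{proof}

\section{Effects of finite switching rates}

In this section $A=\Sigma$. We first show that rapid but finite switching reproduces the lower bound contained in \eqref{E}. The error does not depend on $g$, and hence does not depend on the competitors.

\begin{lemma}\label{fast}
Let $u_0$ be a positive equilibrium of a strategy $p$, and put $h_0=f(u_0)$. Let $\psi_0$ be the positive Neumann solution on $Q$ of $\partial_t\psi_0+L_p\psi_0+h_0\psi_0=0$ with $\int\psi_0u_0=1$. For each $\eta>0$ there are a smooth strategy $\tilde p$ with entries positive on $\bar Q$, functions $\pi\in L^\infty(Q)$ and $\omega\in L^1(\R/\mathbb Z)$, and a number $K_0$, such that
\[
\|\tilde p-p\|_{L^2(Q)}\le\eta,\qquad\|\pi-\psi_0u_0\|_{L^2(Q)}\le\eta,\qquad\|\omega\|_{L^1(0,1)}\le\eta,
\]
and the following holds. Let $\alpha_{ij}=K\tilde p_j$ with $K\ge K_0$, and let $g$ be bounded. For each positive solution of \eqref{sw}, with density $U$, there is a locally absolutely continuous function $E(t)\le C\int U(\cdot,t)$ such that
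\begin{equation}\label{Efast}
E'\ge\int\pi(g-h_0)-\omega\qquad(t>0).
\end{equation}
If $g\in L^\infty(Q)$, the growth exponent is at least $\int_Q\pi(g-h_0)-\eta$.
\end{lemma}

\begin{proof}
Take smooth strategies $\tilde p$ with positive entries that converge to $p$ a.e. Let $\tilde\lambda=\lambda(\tilde p,h_0)$, with eigenfunction $\varphi$ and adjoint eigenfunction $\chi$. Put $\pi=\chi\varphi$, normalized by $\int\pi=1$. The numbers $\tilde\lambda$ are bounded, by \eqref{test} with test function $1$. Lemma \ref{eig} then gives $\tilde\lambda\to\lambda(p,h_0)=0$, and $\pi\to\psi_0u_0$ boundedly a.e. Fix $\tilde p$ so that the first two bounds hold and $|\tilde\lambda|\le\eta/2$.

Each $u_i$ solves \eqref{st} for the pure mode $i$, with $g+K(\tilde p_iU/u_i-1)$ in place of $g$. Apply Lemma \ref{entropy} to $u_i$ with the weight $\chi$ and the reference density $\tilde p_i\varphi$, and call the resulting objects $G_i$ and $\Lambda_i$. The $\Lambda_i$ are periodic, belong to $L^2(0,1;(H^1)')$, and do not depend on $K$, $g$ or the solution. Their sum is the functional $\Lambda$ associated with $(\tilde p,\chi,\varphi)$, which is zero.

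Put $E=\sum_i\int\pi\tilde p_iG_i$ and $H_i=G_i-G_1$. Then $E\le\int\chi U$, because $G_i\le e^{G_i}$. Since $\tilde p_iU/u_i=\sum_j\tilde p_je^{G_j-G_i}$, summing \eqref{ent} gives
\begin{align*}
E'={}&\sum_i\int d_i\tilde p_i\pi|\nabla G_i|^2+K\sum_{i,j}\int\pi\tilde p_i\tilde p_j\big(\cosh(G_i-G_j)-1\big)\\
&+\sum_i\Lambda_i(H_i)+\tilde\lambda+\int\pi(g-h_0).
\end{align*}
For $K\ge1$, the first line is at least $\nu\sum_i(\|H_i\|_{H^1}^2+K\|H_i\|^2)$, with $\nu>0$ independent of $K$.

By density we can write $\Lambda_i=\Lambda_i'+\Lambda_i''$, where $\Lambda_i''\in L^2(Q)$ and $\Lambda_i'$ is as small as we wish in $L^2(0,1;(H^1)')$. Young's inequality yields \eqref{Efast} with
\[
\omega=|\tilde\lambda|+\frac1{4\nu}\sum_i\Big(\|\Lambda_i'\|_{(H^1)'}^2+\frac1{K_0}\|\Lambda_i''\|^2\Big).
\]
Choosing first the $\Lambda_i'$ small and then $K_0$ large gives $\|\omega\|_{L^1}\le\eta$.

For the solution that defines the growth exponent $\lambda$, we have $E(t+1)-E(t)=\lambda$. This proves the last assertion.
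\end{proof}

The next result shows that $u^*$ also governs competition among populations with finite switching rates.

\begin{theorem}\label{approx}
Assume (H1), (H2) and $A=\Sigma$.
\begin{enumerate}
\item[(i)] Every equilibrium with total density $Z\ne u^*$ can be invaded by a switching population with smooth positive rates.
\item[(ii)] For each $\epsilon>0$ there is such a population with the property that every community in which it is present satisfies
\[
\limsup_{\tau\to\infty}\frac1\tau\int_0^\tau\|Z-u^*\|^2dt\le\epsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{fast} to $p^*$. For small $\eta$, (i) follows from Theorem \ref{unique}(i). By \eqref{mass}, \eqref{Efast}, \eqref{f} and Young's inequality,
\[
\frac d{dt}\Big(\int\psi Z-E\Big)\le-c\|Z-u^*\|^2+C\|\pi-\psi u^*\|^2+\omega ,
\]
where $c,C>0$ depend only on $\kappa$ and $\min\psi$. The function in parentheses is bounded below, so (ii) follows for small $\eta$.
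\end{proof}

We now return to \eqref{two} and prove exact exclusion with finite rates. If \eqref{IF} fails, let $I=[d_1,d_2]$. If \eqref{IF} holds, let $I=[d_0,\infty)$, where $d_0\in(0,d_1)$ is arbitrary. In the second case all simple diffusers have growth exponent zero at $u^*=m$, so we first perturb the ideal free strategy.

\begin{lemma}\label{base}
Assume \eqref{two}. There is a strategy $D$, with $u_0,h_0,\psi_0$ as in Lemma \ref{fast}, such that $\lambda(\min I,h_0)<0$ and the following holds. For each $d\in I$ there is $\chi_d\in H^2(\Omega)$ with $\partial_n\chi_d=0$ such that $\sup_{d\in I}\|\Delta\chi_d\|_\infty<\infty$ and, for all numbers $Z\ge0$,
\begin{equation}\label{chi}
Z\big[d\Delta\chi_d+h_0\chi_d+(\chi_d-\psi_0)(u_0-Z)\big]\le\tfrac12\psi_0(Z-u_0)^2\quad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{IF} fails, take $D=D^*$ and $\chi_d=\psi$. Then \eqref{chi} follows from \eqref{bell}. The function $d_1\Delta\psi+h\psi=h\psi(1-d_1/D^*)$ is nonpositive, and it is negative where $h<0$. Hence $\lambda(d_1,h)<0$.

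Suppose that \eqref{IF} holds, so that $m>0$. For small $\epsilon>0$ put $\gamma=d_1(\max m+\epsilon)$ and $D=\gamma/(m+\epsilon)$. By \eqref{IF}, $d_1\le D\le d_2$. The constants $\min\frac m{m+\epsilon}$ and $1$ are a subsolution and a supersolution of
\[
\gamma\Delta\psi_0+(m+\epsilon)\psi_0\big(m-(m+\epsilon)\psi_0\big)=0,\qquad\partial_n\psi_0=0 .
\]
So there is a solution $\psi_0=1+O(\epsilon)$. Then $u_0=(m+\epsilon)\psi_0$ is an equilibrium of $D$, with $h_0=m-u_0=O(\epsilon)$ and $D\Delta\psi_0+h_0\psi_0=0$. We may ignore the normalization of $\psi_0$, because \eqref{chi} is homogeneous in $(\psi_0,\chi_d)$.

Integrating the equation gives $\int mh_0=\int h_0^2$. Dividing it by $\psi_0$ and integrating then gives
\[
-\epsilon\int h_0=\|h_0\|^2+\gamma\|\nabla\ln\psi_0\|^2 .
\]
Below, $c$ and $C$ denote positive constants independent of $\epsilon$ and of $d\in I$. Since $m$ is non-constant, the function
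\[
\frac{\epsilon}{m+\epsilon}=1-\psi_0-\frac{h_0}{m+\epsilon}
\]
has $L^2$ distance at least $c\epsilon$ from the constants. Poincar\'e's inequality gives $\|\nabla\psi_0\|+\|h_0\|\ge c\epsilon$. Hence the mean $\bar h_0$ of $h_0$ satisfies $\bar h_0\le-c\epsilon$.

Let $\zeta$ be the Neumann solution of $-\Delta\zeta=h_0-\bar h_0$ with mean zero, so that $\|\zeta\|_\infty\le C\epsilon$. Put $\chi_d=1+\zeta/d$. For small $\epsilon$ and all $d\ge d_0$,
\[
\chi_d>0,\qquad|\chi_d-\psi_0|\le C\epsilon,\qquad d\Delta\chi_d+h_0\chi_d=\bar h_0+h_0\zeta/d\le-c\epsilon .
\]
Thus $\lambda(d_0,h_0)<0$, and the left side of \eqref{chi} is at most $\epsilon Z(C|Z-u_0|-c)$. This is nonpositive if $|Z-u_0|\le c/C$. Otherwise $Z\le C'|Z-u_0|$ with $C'$ independent of $\epsilon$, and \eqref{chi} holds once $\epsilon$ is small.
\end{proof}

Consider the competition model of \cite{CCY}, with location-dependent switching rates and $\ell$ simple diffusers:
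\begin{equation}\label{full}
\begin{aligned}
u_t&=d_1\Delta u-\alpha(x)u+\beta(x)v+u(m-Z),\\
v_t&=d_2\Delta v+\alpha(x)u-\beta(x)v+v(m-Z),\\
\partial_tw_j&=\hat d_j\Delta w_j+w_j(m-Z),\qquad 1\le j\le\ell .
\end{aligned}
\end{equation}
Here $Z=u+v+\sum_jw_j$, and all components satisfy Neumann conditions.

\begin{theorem}\label{exclude}
Assume \eqref{two}. There exist smooth positive functions $\alpha,\beta$ on $\bar\Omega$ and numbers $\delta,\sigma>0$ with the following property. For every $\ell$ and all rates $\hat d_1,\dots,\hat d_\ell$ within distance $\delta$ of $I$, every nonnegative solution of \eqref{full} with $(u+v)(\cdot,0)\not\equiv0$ satisfies
\[
\max_j\|w_j(\cdot,t)\|_\infty=O(e^{-\sigma t}),\qquad\liminf_{t\to\infty}\int(u+v)>0 .
\]
In particular, this holds for all rates in $[d_1-\delta,d_2+\delta]$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{base}. Its mode fractions are $p_2=(D-d_1)/(d_2-d_1)$ and $p_1=1-p_2$. Fix $d_-\in(0,\min I)$ with $\lambda(d_-,h_0)<0$, and write $\lambda(d_-,h_0)=-4\sigma$. For a small $\eta>0$, apply Lemma \ref{fast} to $p$ and set
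\[
\alpha=K\tilde p_2,\qquad\beta=K\tilde p_1,\qquad\delta=\min\{\eta,\ \min I-d_-\},
\]
where $K\ge K_0$ is chosen in Step 1.

Put $U=u+v$ and $W=\sum_jw_j$. Write $[\![F]\!]=\tau^{-1}\int_1^{1+\tau}\!\int F\,dx\,dt$, and let $o(1)$ refer to $\tau\to\infty$. Constants $C$ are independent of $\eta$, $K$, $\ell$, the rates $\hat d_j$ and the solution. Adding the equations gives $[\![Z(m-Z)]\!]=o(1)$, and hence
\begin{equation}\label{L2}
[\![Z^2]\!]\le\|m\|^2+o(1).
\end{equation}

\emph{Step 1: the switching population.} The function $E$ is bounded above, and $g-h_0=u_0-Z$. So \eqref{Efast} and \eqref{L2} give
\begin{equation}\label{a1}
-[\![\psi_0u_0(Z-u_0)]\!]\le C\eta+o(1).
\end{equation}
Next apply \eqref{test} to $U$ with $\chi=\psi_0$. Since $h_0\psi_0=-D\Delta\psi_0$, we find
\[
[\![\psi_0U(Z-u_0)]\!]=(d_2-d_1)[\![(v-p_2U)\Delta\psi_0]\!]+o(1).
\]
Choose $\phi\in C_c^\infty(\Omega)$ with $\|\phi-\Delta\psi_0\|\le\eta$. Because $\Delta\psi_0$ is bounded and \eqref{L2} holds, replacing $p_2$ by $\tilde p_2$ and then $\Delta\psi_0$ by $\phi$ changes the right side by at most $C\eta+o(1)$. The equation for $v$ gives
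\[
K[\![(v-\tilde p_2U)\phi]\!]=[\![v\,(d_2\Delta\phi+(m-Z)\phi)]\!]+o(1).
\]
By \eqref{L2}, the right side is at most $C\|\phi\|_{C^2}+o(1)$. Fix $K\ge\max\{K_0,\|\phi\|_{C^2}/\eta\}$. Then
\begin{equation}\label{a2}
[\![\psi_0U(Z-u_0)]\!]\le C\eta+o(1).
\end{equation}

\emph{Step 2: the simple diffusers.} Test the equation for $w_j$ with $\chi_d$, where $d$ is the point of $I$ nearest to $\hat d_j$. This gives
\begin{align*}
[\![\psi_0w_j(Z-u_0)]\!]\le{}&[\![w_j\big(d\Delta\chi_d+h_0\chi_d+(\chi_d-\psi_0)(u_0-Z)\big)]\!]\\
&+C\delta[\![w_j]\!]+o(1).
\end{align*}
Multiply \eqref{chi} by $w_j/Z$ and sum over $j$. Since $W\le Z$, we obtain
\begin{equation}\label{a3}
[\![\psi_0W(Z-u_0)]\!]\le\tfrac12[\![\psi_0(Z-u_0)^2]\!]+C\eta+o(1).
\end{equation}
The left sides of \eqref{a1}, \eqref{a2} and \eqref{a3} add up to $[\![\psi_0(Z-u_0)^2]\!]$. Therefore
\begin{equation}\label{close}
[\![(Z-u_0)^2]\!]\le C\eta+o(1).
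\end{equation}

\emph{Step 3: extinction.} On the set of functions $0\le z\le\max u_0$, the eigenvalue $\lambda(d_-,h_0+z)$ is bounded. By Lemma \ref{eig}, it tends to $-4\sigma$ as $\|z\|\to0$. So it is at most $-3\sigma+C\|z\|^2$ on that set.

We have $m-Z\le h_0+(u_0-Z)_+$ and $\hat d_j\ge d_-$. If $w_j\not\equiv0$, the variational characterization of $\lambda$ gives
\[
\frac d{dt}\ln\|w_j\|\le\lambda\big(d_-,h_0+(u_0-Z(\cdot,t))_+\big)\le-3\sigma+C\|Z-u_0\|^2 .
\]
If $\eta$ is small, \eqref{close} yields $\limsup_{t\to\infty}t^{-1}\ln\|w_j\|\le-2\sigma$. The uniform decay follows from (R2).

\smallskip
\emph{Step 4: persistence.} Let $\lambda_0$ be the growth exponent of $(u,v)$ for $g=m$. By Lemma \ref{fast}, $\lambda_0\ge\int\psi_0u_0^2-C\eta>0$ for small $\eta$. Let $(\phi_1,\phi_2)$ be the positive adjoint eigenfunction, and put $P=\int(\phi_1u+\phi_2v)$. Then
\[
P'\ge(\lambda_0-\|Z\|_\infty)P .
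\]
Since $Z$ is bounded, $P(t-1)/P(t)$ is bounded. By (R2), $\|U(\cdot,t)\|_\infty\le C_1P(t)$ for some $C_1$ and all $t\ge1$. Step 3 then gives $P'\ge(\lambda_0/2-C_1P)P$ for large $t$, so $\liminf P>0$.
\end{proof}

\section{Conclusions}

The evolutionary success of ideal free dispersal is a special case of a more general fact. When individuals can choose their movement locally from a fixed repertoire, exactly one population distribution resists invasion. Any strategy that produces it drives every community it enters to that distribution (Theorems \ref{exist}, \ref{unique} and \ref{global}). Fitness need not be equal across the habitat. Individuals simply use, at each point, the mixture of modes that raises their expected reproductive value fastest. Consequently, a polymorphic equilibrium can resist invasion only if it has the same total density as the best single strategy. The branching seen in one-parameter families depends on forbidding local changes of behavior.

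For two diffusion rates, the winner moves slowly where resources exceed the local density and quickly where they fall short. It mixes the modes only where the two are equal. This is area-restricted search, with thresholds determined by \eqref{scalar}. With the constant switching rates of \cite{CCY}, a simple diffuser of rate $d_1$ always wins. Theorem \ref{exclude} shows that location-dependent rates reverse this outcome in every habitat satisfying \eqref{two}.

Two cases are not covered. The first is a seasonal environment combined with unequal diffusion rates. The optimal diffusion coefficient may then be discontinuous in time, and we do not know whether the equilibrium is bounded. The second is the game with a fixed upper bound on the switching rates. Theorem \ref{approx} describes it approximately when the bound is large. In the exact problem, however, reproductive value depends on the current mode, and the cancellation behind \eqref{lyap} is lost. We do not know whether uniqueness and global dominance survive there.

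\end{document}
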